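# Testing CMSO on bounded treewidth: optimal time, one-sided error, and unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every property definable in counting monadic second-order logic (CMSO) can be tested on databases of bounded degree and bounded treewidth in time $O(\varepsilon^{-1}\log\varepsilon^{-1})$, with one-sided error, in the classical bounded-degree model. This answers a question of Adler and Harwath, and the dependence on $\varepsilon$ is optimal. Constant time was previously known only for a relaxed distance measure or for inputs with components of bounded size. We also remove the degree bound: on all databases of bounded treewidth, every CMSO property has a constant-time one-sided tester in the adjacency-list model.

## 1. Introduction

### 1.1 Setting

Fix a finite relational schema $\sigma$. A *database* $D$ is a finite $\sigma$-structure, with domain $V(D)$ and size $|D|=|V(D)|$. Graphs are a special case. The *degree* of an element is the number of tuples containing it. Adjacency, connectivity and treewidth refer to the Gaifman graph. Subdatabases need not be induced.

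Let $\mathbf C_d$ be the class of databases of degree at most $d$, let $\mathbf C^t$ be the class of treewidth at most $t$, and let $\mathbf C_d^t=\mathbf C_d\cap\mathbf C^t$.

For a property $P$, let $\operatorname{dist}(D,P)$ be the least number of tuple insertions and deletions that turn $D$ into a member of $P$, or $\infty$ if this is impossible. The domain may not change.

A tester receives $n=|D|$ and $\varepsilon\in(0,1/2]$. It may ask for the $j$th tuple containing a given element of $V(D)=[n]$. We use two standard models.

- In the **bounded-degree model** [GR, AH], $D\in\mathbf C_d$ is *$\varepsilon$-far* if $\operatorname{dist}(D,P)>\varepsilon dn$.
- In the **adjacency-list model**, degrees are unbounded and may be queried, and $D$ is *$\varepsilon$-far* if $\operatorname{dist}(D,P)>\varepsilon n$.

A tester *on* a class is promised an input from that class. It must accept members of $P$ and reject $\varepsilon$-far inputs, each with probability at least $2/3$. It is *one-sided* if it never rejects a member of $P$. As in [AF, AS], time is measured on a RAM with unit-cost arithmetic and sampling.

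### 1.2 Previous results

For CMSO properties on $\mathbf C_d^t$, the best known running times are as follows.

- Adler and Harwath [AH] obtained constant query complexity and time polylogarithmic in $n$. They asked whether constant time is possible.
- Adler and Fahey [AF] obtained constant time, with two-sided error, in a relaxed model where elements may also be inserted and deleted.
- Adler and Stimpson [AS] obtained constant time in the classical model when all components have bounded size. Their paper, from May 2026, records the general question as open.

If only queries are counted, every property of such graphs is testable [NS]. Here $\exp(O(\varepsilon^{-1}\log\varepsilon^{-1}))$ queries suffice, and some properties need $\exp(\Omega(1/\varepsilon))$ [BKS]. Polynomial bounds are known for special families, such as monotone additive properties [EHNO, KSS]. For regular languages of words, the tight bound is $\Theta(\varepsilon^{-1}\log\varepsilon^{-1})$ [BS]. Without the treewidth bound, even first-order properties can be untestable [AKP].

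Without a degree bound, constant-query testers are known on minor-free graphs for subgraph-freeness [CS], monotone properties [EN] and Hamiltonicity [LS]. Peng and Yu [PY] recently gave a $\operatorname{poly}(1/\varepsilon)$-query tester for induced-subgraph-freeness on outerplanar graphs. The general testers for forests [KY] and outerplanar graphs [BKN] use polylogarithmically many queries.

### 1.3 New results

Fix a CMSO sentence $\varphi$ and integers $d,t\ge1$. Implied constants depend only on $\sigma,\varphi,t$ and, where present, $d$.

**Theorem 1.** In the bounded-degree model, $P=\{D\in\mathbf C_d^t:D\models\varphi\}$ has a one-sided tester on $\mathbf C_d^t$ with running time and query complexity $O(\varepsilon^{-1}\log\varepsilon^{-1})$.

This answers the question of [AH]. An input that is far in the relaxed model is also far in the classical model. So Theorem 1 strengthens the main theorem of [AF] in its model, its error type and its dependence on $\varepsilon$.

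**Theorem 2.** In the adjacency-list model, for every $\varepsilon$, the property $P=\{D\in\mathbf C^t:D\models\varphi\}$ has a one-sided tester on $\mathbf C^t$ whose running time and query complexity are independent of $n$.

With two-sided error, the treewidth promise in Theorem 1 can be dropped.

**Corollary 3.** The property in Theorem 1 has a two-sided tester on all of $\mathbf C_d$ with running time $\operatorname{poly}(1/\varepsilon)$.

Theorem 1 is optimal, and no polynomial bound is possible in Theorem 2.

**Proposition 4.**

(a) Testing connectivity on $\mathbf C_2^2$ requires $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ queries, even with two-sided error.

(b) For some MSO property on $\mathbf C^2$, every one-sided tester requires $2^{\Omega(1/\varepsilon)}$ queries.

The connectivity lower bound for bounded-degree graphs is due to Palit, Pallavoor, Raskhodnikova and Varma [PPRV]. We include a short proof of (a) to verify it under our treewidth promise.

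As in [AF], each tester contains a finite table that is independent of $n$. We do not bound the cost of constructing that table from $\varphi$. In Theorem 1 the table is also independent of $\varepsilon$.

### 1.4 Method

Both theorems rest on a repair lemma (Lemma 7). Suppose that most of $D$ occurs, with few points of attachment, inside a possibly enormous member of $P$ whose size has the right residue modulo a constant. Then $D$ is close to a member of $P$ with exactly $n$ elements. A tester therefore needs no frequency estimates. It only has to find an obstruction to such an occurrence.

We draw on several known ideas. Section 3 uses protrusion replacement [BFL]. Frequent types and an arithmetic condition on $n$ appear, for whole components, in [AS]. Section 4 adapts the random augmenting paths of [FNS] and the multiscale sampling of [GR]. Section 5 uses the reduction to bounded treedepth from [EN], and colouring and pruning arguments in the style of [CS, HKM].

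## 2. Types and separators

Let $P$ be the property in either theorem, and put $b=2t+2$. Degree at most $d$ is first-order definable, and treewidth at most $t$ is MSO-definable through its finitely many excluded minors. Hence a single CMSO sentence defines $P$ among all databases.

A database $D\in\mathbf C^t$ has $O(|D|)$ tuples, since each tuple spans a clique and there are $O(|D|)$ cliques.

For $A\subseteq V(D)$, let $N(A)$ be the set of neighbours of $A$ outside $A$. Two sets are *separated* if they are disjoint and no edge joins them.

A *fragment* is a database with a list of at most $b$ distinct *boundary* elements, such that every tuple contains a non-boundary, or *interior*, element. If $|N(A)|\le b$, then each ordering of $N(A)$ gives a fragment $D\langle A\rangle$. It has interior $A$, boundary $N(A)$, and all tuples of $D$ that meet $A$.

To *replace* $D\langle A\rangle$ by a fragment with a boundary of the same length, delete $A$ and its tuples, and glue in a fresh copy of the other fragment along the boundary. A replacement at $A$ does not affect the fragment of any set separated from $A$.

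We use two standard facts.

**Composition** [Cou, CE]. The fragments can be partitioned into finitely many CMSO-definable classes, called *types*, with the following properties. Fragments of one type have boundaries of equal length, and replacing a fragment by one of the same type preserves membership in $P$.

**Model checking** [Cou, Bod]. In linear time one can decide whether a database has treewidth at most $t$ and, if so, whether it satisfies a fixed CMSO sentence.

The next lemma is the usual packing and covering argument on a tree decomposition.

**Lemma 5.** Let $D\in\mathbf C^t$. Let $\mathcal F$ be a family of nonempty connected sets that has no $\nu+1$ pairwise separated members. Then there is a set $X$ of at most $b\nu$ elements, meeting every member of $\mathcal F$, such that:

1. $V(D)\setminus X$ is partitioned into at most $4\nu+1$ sets $V_i$ with $N(V_i)\subseteq X$ and $|N(V_i)|\le b$;
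2. the graph on $X$ formed by placing a clique on each $N(V_i)$ has treewidth less than $b$.

In particular, each component of $D-X$ has at most $b$ neighbours.

*Proof.* Take a rooted tree decomposition $T$ of width at most $t$ in which each node has at most two children. The nodes whose bags meet a given connected set form a subtree. Sets with disjoint subtrees are separated. A family of subtrees with no $\nu+1$ pairwise disjoint members can be met by at most $\nu$ nodes.

Choose such nodes for $\mathcal F$ and close them under least common ancestors. This gives a set $Y$ of at most $2\nu$ nodes. Let $X$ be the union of their bags.

The forest $T-Y$ has at most $2|Y|+1$ components. By the closure property, each is adjacent to at most two nodes of $Y$. Let $V_i$ consist of the elements outside $X$ that occur in the $i$th component. Then $N(V_i)$ lies in the union of the at most two adjacent bags, which proves (1).

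For (2), contract each component of $T-Y$ to one node and give it that union as its bag. The result is a tree decomposition of the graph in (2), with bags of size at most $b$. ∎

## 3. Repairing a database without changing its size

**Lemma 6 (shrinking).** There are positive integers $M,c$ with the following property. Let $E\in\mathbf C^t$ and $Z\subseteq V(E)$ satisfy $|E|\ge c(|Z|+1)$. Then the size of $E$ can be reduced by exactly $M$ through type-preserving replacements at pairwise separated sets disjoint from $Z$. These replacements delete and insert $O(1)$ tuples in total.

*Proof.* Choose $g\ge1$ so that every type has a representative with fewer than $g$ interior elements. Put $k=4b+16g$ and $M=(g+k)!$, and write $m=|E|$.

Apply Lemma 5 to the connected sets with more than $k$ elements, taking $\nu=\lfloor m/k\rfloor$. Every component of $E-X$ has at most $k$ elements. Within each $V_i$, greedily collect components into groups of total size between $g$ and $g+k$, leaving fewer than $g$ elements. The number of elements in no group is at most
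$$\frac{bm}{k}+g\Big(\frac{4m}{k}+1\Big)=\frac m4+g.$$
So for $m\ge4g$ there are at least $m/(2(g+k))$ groups. They are pairwise separated, and each has at most $b$ neighbours.

If $c$ is large enough, at least $(g+k)M$ groups avoid $Z$. Replacing such a group by the small representative of its type saves between $1$ and $g+k$ elements. Some saving $j$ occurs for at least $M$ groups. Since $j$ divides $M$, we can replace exactly $M/j$ of them. ∎

Fix $M$ and $c$ from now on.

**Lemma 7 (repair).** Let $|D|=n\ge c$. Let $D'\in P$ satisfy $|D'|\ge n$ and $|D'|\equiv n\pmod M$. Suppose $D$ and $D'$ have a common subdatabase $B$ such that:

1. at most $s$ elements and at most $s$ tuples of $D$ are outside $B$;
2. at most $s$ elements of $B$ occur in tuples of $D'$ that are not tuples of $B$.

Then $\operatorname{dist}(D,P)=O(s+1)$.

*Proof.* Let $Z$ be the set of elements in (2). Let $E$ have domain $(V(D')\setminus V(B))\cup Z$ and all tuples of $D'$ that are not in $B$. A subset of $V(E)\setminus Z$ meets no tuple of $B$, so it has the same fragment in $E$ as in $D'$.

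While $|D'|>n$ and $|E|\ge c(s+1)$, apply Lemma 6 to $(E,Z)$ and make the same replacements in $D'$. This preserves $B$ and keeps $D'$ in $P$. In particular, its subdatabase $E$ stays in $\mathbf C^t$. The difference $|D'|-n$ remains a nonnegative multiple of $M$.

When the process stops, $|E|=O(s+1)$. Indeed, if it stops because $|D'|=n$, then $|E|=n-|B|+|Z|\le2s$. Consequently $D'$ has $O(s+1)$ tuples outside $B$, and $|D'|-n\le|E|=O(s+1)$.

Now apply Lemma 6 to $D'$ itself, with no protected elements, until its size is $n$. This is possible because $n\ge c$. It takes $O(s+1)$ steps, each changing $O(1)$ tuples. We obtain $D''\in P$ of size $n$ whose set of tuples differs from that of $D$ in $O(s+1)$ tuples.

Finally, rename the elements of $V(D'')\setminus V(D)$ bijectively to those of $V(D)\setminus V(D'')$. This fixes every common tuple, so it does not increase the difference. ∎

Our testers compute $n\bmod M$ once. Some such operation is unavoidable, because "the size is even" is a CMSO property.

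## 4. Bounded degree

In this section $P$ is as in Theorem 1. Let $\Delta\ge1$ be a constant bounding the degree of the Gaifman graphs of $\mathbf C_d$.

### 4.1 Obstructions

A *piece* is a nonempty connected set $A$ with $|N(A)|\le b$. It has *colour* $(\tau,|A|\bmod M)$ if some ordering of $N(A)$ gives $D\langle A\rangle$ the type $\tau$. A piece may have several colours. Let $\Gamma$ be the finite set of colours. Let $\nu_\kappa(D)$ be the maximum number of pairwise separated pieces of colour $\kappa$.

For a residue $\rho$ modulo $M$, call $S\subseteq\Gamma$ *$\rho$-admissible* if, for every $m$, some $D'\in P$ satisfies
$$|D'|\equiv\rho\pmod M,\qquad |D'|\ge m,\qquad \nu_\kappa(D')\ge m\ \text{ for all }\kappa\in S.$$
Subsets of admissible sets are admissible. Each inadmissible pair $(\rho,S)$ fails this condition for all large $m$, and there are finitely many pairs. Hence there is a constant $K\ge1$ such that
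$$D\in P,\ |D|\ge K\quad\Longrightarrow\quad\{\kappa:\nu_\kappa(D)\ge K\}\text{ is }(|D|\bmod M)\text{-admissible}.\tag{1}$$
The next lemma is an approximate converse.

**Lemma 8.** There is a constant $C\ge1$ with the following property. Let $D\in\mathbf C_d^t$ have size $n\ge c$, and let $m\ge1$ be real. If $S=\{\kappa:\nu_\kappa(D)\ge m\}$ is $(n\bmod M)$-admissible, then $\operatorname{dist}(D,P)\le Cm$.

*Proof.* Apply Lemma 5 to the pieces having a colour outside $S$. At most $|\Gamma|m$ of these are pairwise separated, so $|X|=O(m)$. The components $A_1,\dots,A_r$ of $D-X$ are pieces that avoid $X$. Thus each $A_i$ has a colour $\kappa_i\in S$.

Let $L\ge n$ be a sufficiently large integer. Admissibility gives $D'\in P$ with $|D'|\ge L$ and $|D'|\equiv n\pmod M$. For each $\kappa\in S$, it contains a family $\mathcal A_\kappa$ of exactly $L$ pairwise separated pieces of colour $\kappa$.

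We must also separate pieces from different families. If a piece $A'$ meets $A$ but avoids $N(A)$, then $A'\subseteq A$ by connectivity. So two pieces that are not separated satisfy
$$A'\cap N(A)\ne\emptyset,\quad\text{or}\quad A\cap N(A')\ne\emptyset,\quad\text{or}\quad A=A'.$$
Each family consists of disjoint sets. Therefore at most $(2b+1)L$ of the $L^2$ pairs in $\mathcal A_\kappa\times\mathcal A_{\kappa'}$ are not separated.

Choose $A_i'\in\mathcal A_{\kappa_i}$ independently and uniformly for $i\le r$. If $r>0$, also choose $n$ spare pieces from $\mathcal A_{\kappa_1}$ in the same way. For large $L$, a union bound shows that all chosen pieces are pairwise separated with positive probability. Fix such a choice.

Replace each $D'\langle A_i'\rangle$ by $D\langle A_i\rangle$. The result $D''$ belongs to $P$. Its size is congruent to $n$, because colours record sizes modulo $M$. Its size is at least $n$, because either the spare pieces remain or nothing was replaced.

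Now $B=D-X$ is a common subdatabase of $D$ and $D''$. Outside $B$, the database $D$ has $|X|$ elements and at most $d|X|$ tuples. An element of $B$ occurs in an additional tuple of $D''$ only if it is adjacent to $X$ in $D$. There are at most $\Delta|X|$ such elements. Lemma 7 gives distance $O(m)$. ∎

### 4.2 Covering an unknown piece in linear time

**Lemma 9.** There are a constant $p>0$ and a randomized procedure $\mathrm{Explore}(v,\ell)$ with the following property. On any $D\in\mathbf C_d$, it takes time $O(\ell)$ and returns a set $W$ together with all tuples meeting $W$. For every piece $A$ with $v\in A$ and $|A|\le\ell$, we have $\Pr[A\subseteq W]\ge p$.

*Proof.* Work in the Gaifman graph $G$, whose neighbour lists can be obtained in constant time. At most $\lambda=b\Delta$ edges leave a piece.

We maintain a list $\Pi$ of edge-disjoint directed paths in $G$, initially empty. The digraph $G_\Pi$ contains both orientations of every edge, except the arcs traversed by paths of $\Pi$. A vertex is *heavy* if it reaches at least $2\ell$ vertices in $G_\Pi$, counting itself. Otherwise it is *light*.

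For $i=0,\dots,\lambda$, perform the following round, adding every visited vertex to $W$.

1. Search $G_\Pi$ from $v$, stopping if $2\ell$ vertices have been visited. If $v$ is heavy, declare it a *candidate*.
2. For each path $x_0x_1\dots$ of $\Pi$, search from $x_0,x_1,\dots$ in turn. Stop at the first heavy vertex, if there is one, and declare it a candidate.
3. If $i=\lambda$ or there is no candidate, stop. Otherwise choose a uniformly random candidate $y$. Search from $y$ until $2\ell$ vertices have been visited, and choose one of them, $w$, uniformly.
4. Add the arcs of the search-tree path from $y$ to $w$ to the arcs of $\Pi$, and cancel opposite pairs. Decompose the resulting integral flow into $i+1$ edge-disjoint paths, allowing length zero and discarding cycles. Their starts are the old starts together with $y$, and their ends are the old ends together with $w$. These paths form the new $\Pi$.

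*Time.* In step 2, every reverse arc $x_{j+1}x_j$ belongs to $G_\Pi$. The sets reachable from $x_0,x_1,\dots$ are therefore nested. So one search per path suffices: resume it at each $x_j$ and stop it at $2\ell$ visited vertices. The paths have total length at most $2\ell\lambda$. Each round thus takes time $O(\ell)$.

*Success probability.* Fix $A$. Call $\Pi$ *good* if all its paths start in $A$ and end outside $A$. A good list has at most $\lambda$ paths.

We claim that if $A\not\subseteq W$ after step 2, then some candidate lies in $A$. This is clear if $v$ is heavy. Otherwise let $R$ be the set of vertices reachable from $v$ or from a light vertex on a path of $\Pi$. The light vertices of a path form an initial segment, so $R\subseteq W$. All vertices of $R$ are light, and no arc of $G_\Pi$ leaves $R$.

Since $A$ is connected and contains $v$, there is an edge $xy$ with $x\in A\cap R$ and $y\in A\setminus R$. The arc $xy$ is missing from $G_\Pi$, so a path of $\Pi$ traverses it. The vertex $x$ is light. The vertex $y$ is heavy, since it lies on a path but not in $R$. Hence $y$ is the first heavy vertex of that path, which proves the claim.

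Suppose $\Pi$ is good in round $i<\lambda$ and $A\not\subseteq W$ after step 2. There are at most $i+1\le\lambda$ candidates. So with probability at least $1/(2\lambda)$ we choose $y\in A$ and $w\notin A$, and then the new list is good.

If $\Pi$ is good in round $\lambda$, then $A\subseteq W$ after step 2. Otherwise the same construction could produce a good list of $\lambda+1$ paths. Thus $p=(2\lambda)^{-\lambda}$ works. ∎

For $W\subseteq V(D)$, let $S_W$ be the set of colours $\kappa$ such that $W$ contains $K$ pairwise separated pieces of $D$ of colour $\kappa$.

**Lemma 10.** Fix $\alpha\in(0,1]$. Given $D\in\mathbf C_d$ of size $n\ge4K/(\alpha\varepsilon)$, one can find in time $O_\alpha(\varepsilon^{-1}\log\varepsilon^{-1})$ a set $W$, and all tuples meeting it, such that with probability at least $9/10$,
$$S_W\supseteq\{\kappa:\nu_\kappa(D)\ge\alpha\varepsilon n\}.$$

*Proof.* Put $J=\lceil\log_2(2/(\alpha\varepsilon))\rceil$. A *phase* makes, for each $j=0,\dots,J$, exactly $\lceil1/(\varepsilon2^j)\rceil$ independent calls $\mathrm{Explore}(v,2^j)$, each with a uniformly random $v$. It takes time
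$$O\Big(\sum_{j\le J}(\varepsilon^{-1}+2^j)\Big)=O_\alpha(\varepsilon^{-1}\log\varepsilon^{-1}).$$
We run a constant number of phases and let $W$ be the union of the returned sets.

Fix a colour $\kappa$ and a family of at least $\alpha\varepsilon n$ pairwise separated pieces of that colour. At most $\alpha\varepsilon n/2$ of them have more than $2^J$ elements. Suppose fewer than $K$ members are contained in $W$ at the start of a phase. Then at least $\alpha\varepsilon n/4$ members of size at most $2^J$ are not yet contained in $W$. Let $m_j$ count those of size in $(2^{j-1},2^j]$.

A call at scale $j$ covers one of these with probability at least $pm_j2^{j-1}/n$. So the phase covers no new member with probability at most
$$\exp\Big(-\sum_j\frac{pm_j}{2\varepsilon n}\Big)\le e^{-p\alpha/8}.$$
This bound is a constant less than $1$, and it holds conditionally on all earlier phases. A constant number of phases therefore covers $K$ members with probability at least $1-1/(10|\Gamma|)$. Take a union bound over the colours. ∎

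### 4.3 The testers

**Proof of Theorem 1.** Put $\alpha=1/C$. If $n<\max\{c,4K/(\alpha\varepsilon)\}$, read the input and decide membership in time $O(1/\varepsilon)$. Otherwise obtain $W$ from Lemma 10, and accept exactly when $S_W$ is $(n\bmod M)$-admissible. The admissible pairs are stored in a finite table.

If $D\in P$, the tester always accepts, by (1) and closure under subsets.

If $D$ is $\varepsilon$-far, Lemma 8 with $m=\alpha\varepsilon n$ shows that $\{\kappa:\nu_\kappa(D)\ge\alpha\varepsilon n\}$ is inadmissible. With probability at least $9/10$, the set $S_W$ contains it and is therefore inadmissible too.

It remains to compute $S_W$. Form the database on $W\cup N(W)$ consisting of the tuples that meet $W$, and mark $W$ by a unary predicate. It has treewidth at most $t$ and size $O(\varepsilon^{-1}\log\varepsilon^{-1})$. Subsets of $W$ have the same neighbourhoods and fragments in it as in $D$. Connectivity, separation, types and sizes modulo $M$ are CMSO-definable. So "$\kappa\in S_W$" is a fixed CMSO sentence about this database, and it can be evaluated in linear time.

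Throughout, data about visited elements are kept in lazily initialized arrays, with constant access time and no initialization cost. ∎

**Proof of Corollary 3.** By [EHNO], every minor-closed class of bounded treewidth has a $\operatorname{poly}(1/\delta)$-time tester on bounded-degree graphs, where $\delta$ is the proximity parameter. Run this tester for "treewidth at most $t$" on the Gaifman graph, with error at most $1/10$ and with $\delta$ a small constant multiple of $\varepsilon$.

Also run the tester above with $\alpha=1/(4C)$, rejecting if the explored database has treewidth greater than $t$. Accept if both testers accept. Members of $P$ are accepted with probability at least $9/10$, and small inputs outside $P$ are always rejected.

Let $D$ be a larger input that is $\varepsilon$-far. If its Gaifman graph is $\delta$-far from treewidth at most $t$, the first tester rejects with probability at least $9/10$. Otherwise, deleting $O(\delta n)$ tuples gives $D^*\in\mathbf C_d^t$ with $\operatorname{dist}(D^*,P)>\varepsilon n/2$. By Lemma 8, there is an inadmissible set $S$ with $\nu_\kappa(D^*)\ge\varepsilon n/(2C)$ for all $\kappa\in S$.

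In any family of separated pieces of $D^*$, all but $O(\delta n)$ avoid the deleted tuples. These remain separated in $D$ and keep their colours. Hence $\nu_\kappa(D)\ge\alpha\varepsilon n$ for all $\kappa\in S$. By Lemma 10, the second tester rejects with probability at least $9/10$. ∎

## 5. Unbounded degree: proof of Theorem 2

Now $P$ is as in Theorem 2. Many pieces may share their boundary elements, so detaching them is no longer cheap. We must keep track of how they are attached.

A graph has *treedepth* at most $h$ if there is a rooted forest on its vertices, with at most $h$ levels, in which the ends of every edge are comparable. Here two vertices are *comparable* if one is an ancestor of the other, and each vertex counts as its own ancestor. We use two published results.

**Fragility** (Dvořák and Sereni [DS]). For every $b$ and $\eta>0$ there is an $h$ with the following property. Every graph $H$ of treewidth at most $b$ has a random vertex set $Z$ such that $H-Z$ always has treedepth at most $h$, and $\Pr[v\in Z]\le\eta$ for every vertex $v$.

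**Well-quasi-ordering** (Ding [Din]; see [NO, Lemma 6.13]). Fix $h$ and a finite set of vertex labels. In every infinite sequence of labelled graphs of treedepth at most $h$, some graph embeds in a later one as an induced subgraph, preserving labels.

A *pattern* is a database $B$ in which some elements are declared *closed*. It *occurs* in $D'$ if $D'$ contains a copy of $B$ such that every tuple of $D'$ containing a closed element belongs to that copy. Given a residue $\rho$, a pattern is *feasible* if it occurs in arbitrarily large members of $P$ of size congruent to $\rho$ modulo $M$.

In Steps 1–3, let $D\in\mathbf C^t$ be $\varepsilon$-far from $P$, let $n$ be large in terms of $\varepsilon$, and put $\rho=n\bmod M$. All parameters introduced below may depend on $\varepsilon$, but not on $D$ or $n$.

### Step 1. Blocks

Let $\delta$ be a sufficiently small constant multiple of $\varepsilon$, and put $k=\lceil b/\delta\rceil$. Apply Lemma 5 to the connected sets with more than $k$ elements. This gives $X$ with $|X|\le\delta n$.

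Call the components of $D-X$ *blocks*. Each has at most $k$ elements and at most $b$ neighbours. Choose $r\ge k$ bounding the number of tuples that can meet a block, and put $\theta=\delta/(2r)$.

A family of blocks defines a pattern. It consists of the blocks, their neighbours and all tuples meeting the blocks, and its closed elements are those of the blocks. Call the family feasible if its pattern is. Subfamilies of feasible families are feasible.

**Claim.** Every family omitting at most $2\theta n$ blocks is infeasible.

Suppose its pattern $B$ were feasible. Then $B$ occurs in some $D'\in P$ with $|D'|\ge n$ and $|D'|\equiv n\pmod M$. The omitted blocks account for at most $\delta n$ elements and at most $\delta n$ tuples. There are $O(|X|)$ tuples inside $X$. Among the elements of $B$, only those in $X$ can lie in additional tuples of $D'$. Lemma 7 gives $\operatorname{dist}(D,P)=O(\delta n+1)\le\varepsilon n$, a contradiction.

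### Step 2. Finitely many obstructions

Apply fragility, with $\eta=\theta/b$, to the graph $H$ on $X$ from Lemma 5(2). The expected number of blocks with a neighbour in $Z$ is at most $\theta n$. Fix a set $Z$ with at most this many such blocks, and call the other blocks *regular*.

Fix a rooted forest witnessing that $H-Z$ has treedepth at most $h$. The neighbours of a regular block are pairwise comparable, so they have distinct depths.

The *diagram* of a family of regular blocks is the following labelled bipartite graph.

- Its vertices are the blocks of the family and their neighbours in $X$. We call the latter *hubs*.
- Each block $A$ is joined to the hubs in $N(A)$.
- A hub is labelled by its depth.
- A block $A$ is labelled by the isomorphism class of $D\langle A\rangle$, with the boundary ordered by depth.

Diagrams have treedepth at most $h+1$ and use a fixed finite set of labels. A diagram determines its pattern up to isomorphism, and hence determines whether the family is feasible.

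Consider the diagrams of all inclusion-minimal infeasible families, over all inputs with residue $\rho$ and all choices above. Suppose one of them embeds in another as a labelled induced subgraph. The label of a block determines its degree, so the embedding maps each block's neighbourhood onto that of its image. Every hub is adjacent to a block. The image is therefore the diagram of an infeasible subfamily. By minimality, it is the whole diagram.

By well-quasi-ordering, there are only finitely many such diagrams up to isomorphism. Let $f\ge1$ bound both their number and their numbers of vertices, for all residues $\rho$.

### Step 3. Many accessible copies of one obstruction

Assume that the empty pattern is feasible. Otherwise the tester in Step 4 always rejects.

Take a maximal collection of pairwise disjoint minimal infeasible families of regular blocks. The unused regular blocks form a feasible family. By the Claim, more than $\theta n$ blocks are used. Thus at least $\theta n/f^2$ of the families have the same diagram $F$. Call these families *copies*, and fix an isomorphism with $F$ for each. Copies may share hubs, but they do not share blocks.

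Give each hub an independent, uniformly random *role* among the hubs of $F$. Keep a copy if each of its hubs receives the role that it has in that copy. Some outcome keeps at least $2\gamma n$ copies, where $\gamma=\theta f^{-f-2}/2$. Fix such an outcome. Each block of a kept copy takes its role from that copy.

Choose a constant $c'\ge1$ with $\sum_x\deg(x)\le c'n$, and put $\beta=\gamma/c'$. While some hub $x$ lies in at least one but fewer than $\beta\deg(x)$ remaining copies, discard those copies. Each hub causes this at most once, so at most $\gamma n$ copies are discarded.

Call the remaining copies, and their blocks and hubs, *surviving*. Distinct copies have distinct blocks, and no tuple meets two blocks. This gives two facts.

**(A)** For each block $a$ of $F$, a uniformly random element lies in a surviving block of role $a$ with probability at least $\gamma\ge\beta$.

**(B)** Let $x$ be a surviving hub whose role is adjacent to $a$ in $F$. A uniformly random tuple containing $x$ meets a surviving block of role $a$ with probability at least $\beta$.

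### Step 4. The tester

For each residue, store all infeasible patterns with at most $fk$ elements. Choose $n_0$ large enough for Step 1, and so large that no stored pattern occurs in a member of $P$ that has the corresponding residue and size at least $n_0$. Inputs smaller than $n_0$ are read and decided exactly.

On larger inputs, maintain a set of *seen* elements, initially empty. Perform a constant number of rounds, determined in Step 5. A round consists of two actions.

- For each element seen before this round, query its degree. If the degree is at most $r$, read all its tuples and mark it *complete*. Otherwise read one uniformly random tuple containing it. All elements of the tuples read become seen.
- Add one uniformly random element of $D$ to the seen set.

Reject if a stored pattern for the residue $n\bmod M$ occurs in the explored database with all its closed elements complete. Otherwise accept.

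The running time is independent of $n$. Any occurrence that causes rejection is also an occurrence in $D$. So members of $P$ are never rejected.

### Step 5. The tester finds an obstruction

Let $D$ be $\varepsilon$-far. Say that a block is *found* when all its elements are complete. This happens within $k$ rounds after any of its elements is seen. Its neighbours have then been seen as well.

For the analysis, consider two kinds of *move*:

- a *start move* waits until a surviving block of a prescribed role is found;
- a *step move*, from a seen surviving hub $x$, waits until a surviving block adjacent to $x$ is found that has a prescribed role adjacent to the role of $x$.

By (A) and (B), each move takes at most $1/\beta+k$ rounds in expectation, whatever happened earlier. Different moves may land in different copies. We show that $O(f^2)$ moves nevertheless find a family with diagram $F$.

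Call two hubs of $F$ *linked* if they have a common neighbouring block. A step move leads from a hub of role $y$ to a hub of any prescribed role linked to $y$. These two hubs of $D$ are neighbours of one regular block, so they are comparable in the forest.

We first choose a hub $\pi(y)$ of each role $y$. Let $Y$ be a set of hubs of $F$ that is connected under linking, and let $x$ be a seen surviving hub with role in $Y$. Define $\mathrm{Build}(Y,x)$ as follows.

1. Select $y\in Y$ of minimum depth label. From $x$, follow a shortest path of linked roles inside $Y$ to a hub of role $y$. Call that hub $\pi(y)$.
2. For each component $Y'$ of $Y\setminus\{y\}$ under linking, make a step move from $\pi(y)$ to a hub $x'$ with role in $Y'$. Then call $\mathrm{Build}(Y',x')$.

Run Build on each component of the hubs of $F$ under linking, obtaining the initial hub by a start move. In total this uses $O(f^2)$ moves.

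Consider one call, and let $i$ be the depth label of its selected role $y$. All hubs on the routes followed in this call and its subcalls have roles in $Y$, and hence depth at least $i$. Two comparable hubs of depth at least $i$ have the same ancestor at depth $i$. So all these hubs have the same ancestor at depth $i$, and it must be $\pi(y)$. In particular, $\pi(y)$ is an ancestor of $\pi(z)$ for every $z\in Y$.

Two linked roles stay in the same set $Y$ until one of them is selected. Therefore
$$\pi(y)\text{ and }\pi(z)\text{ are comparable whenever }y\text{ and }z\text{ are linked}.\tag{2}$$

Now let $a$ be a block of $F$. If $a$ has no neighbours, find a block $\pi(a)$ of role $a$ by a start move. Otherwise let $z$ be the deepest neighbour of $a$, and find a block $\pi(a)$ of role $a$ by a step move from $\pi(z)$.

Let $y$ be any other neighbour of $a$. The neighbour of $\pi(a)$ with role $y$ is the ancestor of $\pi(z)$ at the depth labelling $y$. By (2), that ancestor is $\pi(y)$. Thus the neighbours of $\pi(a)$ are exactly the images of the neighbours of $a$.

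The map $\pi$ preserves roles, so it is injective and preserves labels. The found blocks $\pi(a)$ therefore form a family with diagram $F$. Its pattern is infeasible and has at most $fk$ elements, so the tester rejects.

The expected number of rounds needed is $O(f^2(1/\beta+k))$. By Markov's inequality, three times this bound suffices with probability at least $2/3$. This proves Theorem 2. ∎

## 6. Lower bounds: proof of Proposition 4

**(a)** We use disjoint unions of directed cycles. An oracle query can be simulated by asking for the successor and the predecessor of an element. Consider a tester making at most $q$ such successor or predecessor queries. We may assume that $q\le\varepsilon^{-2}$ and that it never asks for an arc it already knows. Fix a small $\varepsilon$ and let $n\to\infty$.

Let $H_0$ be an $n$-cycle, and put $J=\lfloor\log_2(1/(8\varepsilon))\rfloor$. For $2\le j\le J$, let $H_j$ consist of $\lceil3\varepsilon n\rceil\le4\varepsilon n$ cycles of length $2^j$, together with one cycle on the remaining at least $n/2$ elements. Connecting $H_j$ takes more than $2\varepsilon n$ insertions, so $H_j$ is $\varepsilon$-far. Label every input by a uniformly random bijection with $[n]$.

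Fix the tester's coins. In an *ideal* experiment, every query is answered by a uniformly random label not mentioned so far. An ideal transcript $T$ describes disjoint paths with $s_1,\dots,s_a$ arcs, where $\sum_i s_i\le q$. It mentions $u\le2q$ labels, of which $u-a$ are answers.

Lay these paths along $H_j$ from independent uniformly random positions. Let $e_j(T)$ be the probability that two labels land on the same element. The probability of $T$ on the randomly labelled $H_j$ is
$$\frac{n^a\,(1-e_j(T))}{n(n-1)\cdots(n-u+1)}.$$
Its ideal probability is the reciprocal of the product of those $u-a$ factors of this denominator that correspond to answers. So its real probability is at least $1-e_j(T)$ times its ideal probability. The total variation distance between the two experiments is therefore at most the ideal expectation $\mathbb E\,e_j(T)$.

Two labels on different paths collide with probability $1/n$. A path can collide with itself only by wrapping around a short cycle. Hence
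$$e_0(T)\le\frac{4q^2}{n},\qquad e_j(T)\le\frac{4q^2}{n}+4\varepsilon2^j\,\big|\{i:s_i\ge2^j\}\big|.$$
Summed over $j$, the last terms contribute at most $8\varepsilon\sum_i s_i\le8\varepsilon q$.

Now average over the coins. For each $j$, the acceptance probabilities on $H_0$ and $H_j$ differ by at least $1/3$. Thus $(J-1)/3\le8\varepsilon q+o(1)$, which proves (a).

**(b)** Use a binary relation of arcs and two unary relations $L,R$. Call a set $U$ a *witness* if:

- some element of $U$ has an in-neighbour in $R$;
- every $u\in U\setminus L$ has directed paths of length two to two distinct elements of $U$.

Let $P$ say that there is no witness. This is expressible in MSO. Inserting tuples never destroys a witness.

Let $\varepsilon$ be small and put $h=\lfloor1/(5\varepsilon)\rfloor-3\ge2$. Take a complete $h$-ary tree of height $h$, and put its leaves in $L$. Replace each edge from a node of height $j$ to a child by $h^{j-1}$ internally disjoint directed paths of length two. Add $h^h$ elements of $R$, each with an arc to the root. This database has treewidth at most $2$ and size at most $(h+3)h^h$.

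After some deletions, call a tree node *alive* if it is a leaf still in $L$, or if it still has paths of length two to two alive children. Killing a node of height $j$ takes at least $(h-1)^j$ deletions within its subtree. This is clear for $j=0$. For $j\ge1$, at least $h-1$ children must be killed or disconnected, and by induction each costs at least $(h-1)^{j-1}$.

If the root is alive and retains an in-neighbour in $R$, the alive nodes form a witness. The distance to $P$ is therefore at least $(h-1)^h\ge h^h/4$. So the database is $\varepsilon$-far, and so is every disjoint union of copies of it.

Suppose a run of a tester rejects such an input after fewer than $2^h$ queries. Remove from $L$ every leaf that was not queried. No answer in this run changes. A witness would have to contain a root, and hence at least $2^h$ leaves that are in $L$. So the modified database belongs to $P$, yet it is rejected with positive probability. A one-sided tester therefore needs at least $2^h=2^{\Omega(1/\varepsilon)}$ queries. ∎

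Our proof of Theorem 2 gives no explicit dependence on $\varepsilon$, because it uses well-quasi-ordering. Determining that dependence remains open, as does the question of whether two-sided error allows a polynomial bound.
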